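\documentclass[tbtags,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title[Blowup equations for toric Calabi--Yau threefolds]
{Blowup equations for toric Calabi--Yau threefolds with a preferred direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the vanishing blowup equations conjectured by Huang, Sun and Wang for every toric Calabi--Yau threefold to which the refined topological vertex applies. When the mirror curve has genus $g$, we obtain at least $g$ inequivalent equations, all explicit. The change of alphabets that factorizes the double and multi-Macdonald polynomials turns each equation into a sum over superpartitions, whose circles are then removed by a determinant identity. The argument works for quivers without oriented cycles. It also gives unity equations when the widths of the toric diagram are monotone, and it has an elliptic version.
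\end{abstract}

\keywords{Blowup equations, refined topological vertex, superpartitions}

\maketitle

\section{Introduction}

Fix an integer $L\geq 1$ and a convex lattice polygon $\mathcal P$ whose lowest and highest points have heights $0$ and $L+1$. We assume that the row of $\mathcal P$ at each integer height $i$ is a segment $[x_i,x_i+r_i]$ with integer endpoints, so that $\mathcal P$ has $g=\sum_{i=1}^L(r_i-1)$ interior lattice points. The unimodular triangulations that refine the rows of such polygons give exactly the toric Calabi--Yau threefolds with a preferred direction. These are the threefolds to which the refined topological vertex of \cite{IKV} applies, and $g$ is the genus of the mirror curve. The purpose of this article is to prove blowup equations for all of them.

Their partition functions are best described through quivers. Consider a finite quiver without oriented cycles, with a set $I$ of \emph{gauge} vertices and possibly some \emph{frozen} vertices. Each frozen vertex is a source or a sink, and its neighbors are gauge vertices. A vertex $i$ carries a rank $r_i\geq 1$ and an alphabet $W_i=u_{i,1}+\cdots+u_{i,r_i}$, and an arrow $e$ carries a variable $m_e$. A gauge vertex also carries a variable $z_i$ and an integer $\kappa_i$. In the notation of Section~\ref{SecDef}, a family of characters $B=(B_i)$ has the weight
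\begin{equation}\label{weight}
w(B)=\prod_{i\in I}\frac{z_i^{\rk B_i}(\det B_i)^{\kappa_i}}{E[N_{ii}]}\prod_{e:i\to l}E[m_eN_{il}],
\end{equation}
where $N_{il}=N_{il}(B)=qtB_iW_l^*+W_iB_l^*-(1-q)(1-t)B_iB_l^*$. The Nekrasov partition function is
$$
Z(u,z;q,t)=\sum w(B),
$$
where $B_i=B_{\pmb\lambda}$ runs over the $r_i$-tuples of partitions $\pmb\lambda$ at each gauge vertex, and $B_i=0$ at each frozen vertex. We always assume the convexity condition
\begin{equation}\label{convex}
\sum_{e:l\to i}r_l-r_i\ \leq\ \kappa_i\ \leq\ r_i-\sum_{e:i\to l}r_l\qquad (i\in I).
\end{equation}

The quiver of $\mathcal P$ is $0\to1\to\cdots\to L+1$, with $I=\{1,\dots,L\}$ and
$$
\kappa_i=x_{i-1}-2x_i+x_{i+1}+r_{i-1}-r_i
$$
(an end vertex of rank $0$ is omitted). Condition \eqref{convex} then says that $\mathcal P$ is convex. Summing the refined vertex formula over the non-preferred edges gives the series $Z$ of this quiver, up to a monomial change of variables and an explicit factor \cite{AK,BMPTY,Taki} (see Subsection~\ref{SecPert}). We take $Z$ as the definition of the partition function.

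A \emph{flux} is a family of integers $\mathbf k=(k_{i,a})$, and we write $k_i=\sum_ak_{i,a}$. A \emph{sector} $\mathfrak s$ prescribes $k_i$ and an integer $d_i$ at each gauge vertex, and every $k_{i,a}$ at each frozen vertex. For the quiver of $\mathcal P$, the fluxes in a sector thus form a translate of a lattice of rank $g$. With $\Delta_j$ as in \eqref{Delta}, let
$$
S_i^j=\sum_a u_{i,a}\Delta_{k_{i,a}+j},\qquad
F_{il}=\sum_{a,b}\frac{u_{i,a}}{u_{l,b}}\,\Delta^*_{k_{l,b}-k_{i,a}},
$$
$$
C_{\mathbf k}=\prod_{i\in I}\frac{z_i^{\rk S_i^0}(\det S_i^0)^{\kappa_i}\det(S_i^1-S_i^0)^{d_i}}{E[F_{ii}]}\prod_{e:i\to l}E[m_eF_{il}].
$$
The \emph{blowup sum} of the sector is the power series in $z$
\begin{equation}\label{blowup}
\widehat Z_{\mathfrak s}=\sum_{\mathbf k\in\mathfrak s}C_{\mathbf k}\,
Z(uq^{\mathbf k},zq^{d};q,t/q)\,Z(ut^{\mathbf k},zt^{d};q/t,t),
\end{equation}
where $uq^{\mathbf k}=(u_{i,a}q^{k_{i,a}})$ and $zq^d=(z_iq^{d_i})$. The series $Z$ is invariant under $u\mapsto cu$, $z_i\mapsto c^{-\kappa_i}z_i$. Two sectors are therefore called \emph{equivalent} if they differ by $(k_{i,a},d_i)\mapsto(k_{i,a}+j,d_i-j\kappa_i)$ for some integer $j$.

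\begin{theorem}\label{main}
Consider the quiver of $\mathcal P$, and let $k_{0,a}=0$ and $k_{L+1,a}=-1$ for all $a$.
\begin{enumerate}
\item Let $\rho$ and $\sigma$ be partitions with at most $L+1$ parts such that $|\rho|+|\sigma|=g-1$. Then $\widehat Z_{\mathfrak s}=0$ in the sector
$$
k_i=\sum_{l=1}^i(\rho_l+\sigma_l+1-r_l),\qquad d_i=\sigma_i+\rho_{i+1}+1-r_i .
$$
At least $g$ of these vanishing equations are pairwise inequivalent.
\item Suppose that $r_1\geq\cdots\geq r_L$. Let $k_i=0$ for $i\in I$, let $r_{i+1}-r_i\leq d_i\leq0$ for $i<L$, and let $-r_L\leq d_L\leq 0$. Then we have the unity equation
$$
\widehat Z_{\mathfrak s}=\prod_{i\in I}(\det W_i)^{d_i}\;Z(u,z;q,t).
$$
\end{enumerate}
\end{theorem}

We deduce the theorem from a formula for $\widehat Z_{\mathfrak s}$ that holds for every quiver. Call a sector \emph{admissible} if $k_{i,a}\geq0$ at frozen sources, $k_{i,a}\geq-1$ at frozen sinks, and
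\begin{equation}\label{adm}
\sum_{e:i\to l}(k_l+r_l)-(k_i+r_i)\ \leq\ d_i\ \leq\ k_i-\sum_{e:l\to i}k_l\qquad(i\in I).
\end{equation}

\begin{proposition}\label{propsuper}
In an admissible sector,
\begin{equation}\label{super}
\widehat Z_{\mathfrak s}=\sum w(B)\,
\frac{\prod_{i\in I}(\det U_i)^{d_i}E[V_iU_i^*]}{\prod_{e:i\to l}E[m_eV_iU_l^*]} .
\end{equation}
The sum is over the choices, at each gauge vertex $i$, of an $r_i$-tuple $\pmb\Lambda$ of superpartitions with $k_i$ circles in total. Here $U_i=V_i+W_i-(1-q)(1-t)B_i$ and
$$
(B_i,V_i)=\begin{cases}
\bigl(B_{\pmb\Lambda^+},\,qt(B_{\pmb\Lambda^+}-B_{\pmb\Lambda^-})\bigr)&\text{if } i\in I,\\
\bigl(S_i^0,\,qt(S_i^0-S_i^{-1})\bigr)&\text{if $i$ is frozen.}
\end{cases}
$$
\end{proposition}

For a single vertex with $\kappa=0$, the blowup equations are due to Nakajima and Yoshioka \cite{NY2}. For $\kappa\neq0$ they were conjectured in \cite{GNY}, and proved in a range of sectors by the wall-crossing method of \cite{NY4}, which also allows frozen vertices. Grassi and Gu \cite{GG} showed that a limit of the vanishing equations gives the constraints needed for two exact quantization conditions of the mirror curve to agree. These constraints had been predicted in \cite{SWH} to hold in at least $g$ inequivalent sectors. Huang, Sun and Wang \cite{HSW} then conjectured vanishing and unity equations for all local Calabi--Yau threefolds, and tested them to finite order. To our knowledge, the proofs available so far concern the case $L=1$ and its limits.

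Theorem~\ref{main} settles the existence of the vanishing equations whenever there is a preferred direction. We do not treat the other polygons, and we do not claim that our list of sectors is complete. We obtain the unity equations only for monotone widths, a class that includes all rectangles and the triangles of $\mathbb C^3/(\mathbb Z_n\times\mathbb Z_n)$.

The idea of the proof comes from Gonz\'alez and Lapointe \cite{GL}, who extended a result of \cite{BLM}. They factorize the multi-Macdonald polynomials by showing that one scalar product is diagonal in two different systems of alphabets. With two alphabets, the factors have parameters $(q,qt)$ and $(qt,t)$. These become the two pairs in \eqref{blowup} when Macdonald's $t$ is inverted. We use the factorization in reverse, to rewrite \eqref{blowup} as a sum over superpartitions with many circles, and we then remove the circles. Superpartitions index the torus fixed points of the moduli spaces of \cite{NY3} (see also \cite{KOS}), and the removal of circles is a combinatorial form of the wall-crossing of \cite{NY4}. The new point is the treatment of several gauge vertices. If they are taken in the order of the arrows, the neighbors of a vertex enter only as roots of a polynomial in a denominator.

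Proposition~\ref{propsuper} is proved in Section~\ref{SecProof}. In Section~\ref{SecProp} we derive the vanishing and unity equations, restate them for the full partition function, and prove an elliptic version.

\section{Basic definitions}\label{SecDef}

A \emph{character} is a Laurent polynomial $V=\sum_\chi n_\chi\chi$ with integer coefficients, the $\chi$'s being monomials in $q,t,u_{i,a},m_e$. It is \emph{effective} if all $n_\chi\geq0$. We identify a finite multiset of monomials with its sum. For a character or a rational function, $V^*$ is obtained by inverting all the variables. We let
$$
\rk V=\sum_\chi n_\chi,\qquad \det V=\prod_\chi\chi^{n_\chi},\qquad E[V]=\prod_\chi(1-\chi)^{n_\chi},
$$
the last one when $V$ has no constant term. We also let
$$
M=(1-q)(1-t),\qquad M_1=(1-q)(1-t/q),\qquad M_2=(1-q/t)(1-t).
$$
Note that $\rk(MV)=0$ and $\det(MV)=1$. For $j\in\mathbb Z$, define
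\begin{equation}\label{Delta}
\Delta_j=\frac1M-\frac{q^j}{M_1}-\frac{t^j}{M_2}.
\end{equation}
Then $\Delta_0=\Delta_{-1}=0$ and $\Delta_{j+1}-\Delta_j=(q^{j+1}-t^{j+1})/(q-t)$. Hence $\Delta_j$ is a character of rank $j(j+1)/2$, and $\Delta_{j+1}-\Delta_j$ is effective for $j\geq-1$. For $j\geq0$, $\Delta_j$ is the sum of the monomials $q^xt^y$ with $x,y\geq0$ and $x+y<j$.

Our notation for partitions is that of \cite{Mac}. The cell in row $x$ and column $y$ has weight $q^{y-1}t^{x-1}$, and $B_\lambda(q,t)$ is the sum of the weights of the cells of $\lambda$. For an $r_i$-tuple $\pmb\lambda=(\lambda^a)$ at the vertex $i$, we multiply the weights of $\lambda^a$ by $u_{i,a}$ and set $B_{\pmb\lambda}=\sum_au_{i,a}B_{\lambda^a}(q,t)$.

Let $A_{\pmb\lambda}$ be the set of weights of the addable cells of $\pmb\lambda$. Let $R_{\pmb\lambda}$ be the set of weights of its removable cells, multiplied by $qt$. These sets are disjoint, because the addable and removable cells of a partition lie on distinct diagonals. Summing along the rows gives
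\begin{equation}\label{corners}
W_i-MB_{\pmb\lambda}=A_{\pmb\lambda}-R_{\pmb\lambda},\qquad |A_{\pmb\lambda}|-|R_{\pmb\lambda}|=r_i .
\end{equation}
Since $M^*=M/qt$, the character $N_{il}$ can be written as
\begin{equation}\label{Nquad}
N_{il}(B)=\frac{W_iW_l^*-(W_i-MB_i)(W_l-MB_l)^*}{M^*}.
\end{equation}
When $B_i=B_{\pmb\lambda}$, the terms of $N_{ii}$ that do not involve $u$ add up to $\sum_s(q^{a(s)+1}t^{-l(s)}+q^{-a(s)}t^{l(s)+1})$, where $a(s)$ and $l(s)$ are the arm and leg of the cell $s$ of $\pmb\lambda$ (see \cite{NY1}). Thus $N_{ii}$ has no constant term, and $Z$ is well defined.

A \emph{superpartition} $\Lambda$ is a pair of partitions $\Lambda^-\subseteq\Lambda^+$ such that no two cells of $\Lambda^+/\Lambda^-$ share a row or a column. These cells are called \emph{circles}. Equivalently, the circles form an arbitrary set of addable cells of $\Lambda^-$, or an arbitrary set of removable cells of $\Lambda^+$. Separating the rows that end in a circle from the other rows gives a bijection between the superpartitions with $h$ circles and the pairs of partitions $(\lambda,\mu)$ with $\ell(\lambda)\leq h$ \cite{BLM}:
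\begin{equation}\label{bij}
\Lambda^-=(\lambda+\delta_h)\cup\mu,\qquad\Lambda^+=(\lambda+\delta_{h+1})\cup\mu,\qquad \delta_h=(h-1,\dots,1,0).
\end{equation}

\section{Proof of Proposition~\ref{propsuper}}\label{SecProof}

We need the equality of scalar products of \cite{BLM,GL} in the following form.

\begin{lemma}[cf.\ \cite{BLM,GL}]\label{lemalph}
Given rational functions $D^{(1)}$ and $D^{(2)}$, let
$$
U=\frac{qD^{(1)}-tD^{(2)}}{q-t},\qquad V=\frac{qt(D^{(1)}-D^{(2)})}{q-t},\qquad D=U-V .
$$
For two such pairs, distinguished by the subscripts $i$ and $l$, we have
$$
\frac{D_i^{(1)}D_l^{(1)*}}{M_1^*}+\frac{D_i^{(2)}D_l^{(2)*}}{M_2^*}=\frac{D_iD_l^*}{M^*}+V_iU_l^* .
$$
\end{lemma}

\begin{proof}
We have $(q-t)D=q(1-t)D^{(1)}-t(1-q)D^{(2)}$, and
$$
(q-t)D^*=(1-t)D^{(1)*}-(1-q)D^{(2)*},\qquad (q-t)U^*=qD^{(2)*}-tD^{(1)*}.
$$
On the right-hand side, the coefficient of $D_i^{(1)}D_l^{(2)*}$ is therefore $qt(-q+q)/(q-t)^2=0$. The coefficient of $D_i^{(1)}D_l^{(1)*}$ is
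$$
\frac{qt}{(q-t)^2}\left(\frac{q(1-t)}{1-q}-t\right)=\frac{qt}{(1-q)(q-t)}=\frac1{M_1^*}.
$$
The other two coefficients follow by exchanging $q$ with $t$ and $(1)$ with $(2)$.
\end{proof}

To compare with \cite{GL}, put $T=1/t$ and $c=q(1-T)/(1-qT)$. The two alphabets used there are $X+cY$ and $Y$. If $D^{(1)}=X+cY$ and $D^{(2)}=cY$, then $V$ is proportional to $X$ and $D$ is proportional to $X+Y$.

A \emph{chain} at the vertex $i$ is a sequence of characters $(B^j)_{j\in\mathbb Z}$ such that
$$
B^{j+1}-(q+t)B^j+qtB^{j-1}=W_i .
$$
It is determined by any two consecutive terms, which may be chosen freely. It can be written uniquely as
$$
B^j=\frac{W_i}{M}-\frac{q^jD^{(1)}}{M_1}-\frac{t^jD^{(2)}}{M_2}.
$$
The functions that Lemma~\ref{lemalph} attaches to the pair $(q^jD^{(1)},t^jD^{(2)})$ are
\begin{equation}\label{UV}
U^j=B^{j+1}-B^j,\qquad V^j=qt\,U^{j-1},\qquad U^j-V^j=W_i-MB^j .
\end{equation}
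In particular, $\rk U^j=\rk V^j+r_i$ and $\det U^j=\det W_i\det V^j$.

We now fix a sector. All our chains will satisfy $\rk V^0=k_i$, and hence
\begin{equation}\label{ranks}
\rk V^j=k_i+jr_i,\qquad \rk B^j=\rk B^0+jk_i+\tfrac12 j(j+1)r_i .
\end{equation}
It follows that the ratio $\det U^j/\det U^0$ does not depend on the chain. A frozen vertex will always carry the chain $(S_i^j)$.

Given a chain at every vertex, Lemma~\ref{lemalph} and \eqref{Nquad} show that
\begin{equation}\label{Nhat}
\widehat N_{il}:=\frac{W_iW_l^*}{M^*}-\frac{D_i^{(1)}D_l^{(1)*}}{M_1^*}-\frac{D_i^{(2)}D_l^{(2)*}}{M_2^*}
=N_{il}(B^j)-V_i^j\,U_l^{j*}
\end{equation}
for every $j$. We give the family of chains the weight
\begin{equation}\label{what}
\widehat w=\prod_{i\in I}\frac{z_i^{\rk B_i^0}(\det B_i^0)^{\kappa_i}(\det U_i^0)^{d_i}}{E[\widehat N_{ii}]}\prod_{e:i\to l}E[m_e\widehat N_{il}].
\end{equation}

For $i\in I$, let $\mathcal C_i^j$ be the set of chains such that $(B^{j-1},B^j)=(B_{\pmb\Lambda^-},B_{\pmb\Lambda^+})$ for an $r_i$-tuple $\pmb\Lambda$ of superpartitions with $k_i+jr_i$ circles in total. Put $n=k_i+(j+1)r_i$, and let $\pmb\nu$ run over the $r_i$-tuples of partitions. The two descriptions of a superpartition give the parametrizations
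\begin{equation}\label{two}
\begin{aligned}
\mathcal C_i^{j+1}&:\quad B^j=B_{\pmb\nu},\quad U^j\subseteq A_{\pmb\nu},\quad |U^j|=n,\\
\mathcal C_i^{j}&:\quad B^j=B_{\pmb\nu},\quad V^j\subseteq R_{\pmb\nu},\quad |V^j|=n-r_i .
\end{aligned}
\end{equation}
In both cases $U^j-V^j=A_{\pmb\nu}-R_{\pmb\nu}$ by \eqref{corners}, so $U^j$ and $V^j$ have no monomial in common. By \eqref{Nhat}, $\widehat N_{ii}$ then has no constant term. For $\mathbf j=(j_i)_{i\in I}$, we can thus define $\widehat Z^{\mathbf j}$ as the sum of $\widehat w$ over $\prod_{i\in I}\mathcal C_i^{j_i}$. By \eqref{Nhat} with $j=0$, the right-hand side of \eqref{super} is $\widehat Z^{(0,\dots,0)}$.

When the number of circles is large, this sum factorizes.

\begin{lemma}\label{lemstable}
Each $\widehat Z^{\mathbf j}$ is a power series in $z$. If $j\geq 2n+1$, then $\widehat Z^{(j,\dots,j)}$ and $\widehat Z_{\mathfrak s}$ agree up to total degree $n$.
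\end{lemma}

\begin{proof}
A term of \eqref{blowup} is indexed by a flux $\mathbf k$ and by partitions $\lambda^{i,a},\mu^{i,a}$, which are empty at the frozen vertices. Attach to it the chains
\begin{equation}\label{stablechain}
B_i^j=\sum_au_{i,a}\Bigl(\Delta_{k_{i,a}+j}+q^{k_{i,a}+j}B_{\lambda^{i,a}}(q,t/q)+t^{k_{i,a}+j}B_{\mu^{i,a}}(q/t,t)\Bigr).
\end{equation}
Mark by $(1)$ and $(2)$ the characters $W,B,N$ that occur in the first and in the second factor $Z$ of \eqref{blowup}. Then $B_i^j=S_i^j+q^jB_i^{(1)}+t^jB_i^{(2)}$, and $D_i^{(c)}=W_i^{(c)}-M_cB_i^{(c)}$ for $c=1,2$. From \eqref{Delta}, \eqref{Nquad} and the definition of $\widehat N_{il}$ we get
$$
\widehat N_{il}=F_{il}+N_{il}^{(1)}+N_{il}^{(2)},\qquad
\det U_i^0=\det(S_i^1-S_i^0)\,q^{\rk B_i^{(1)}}t^{\rk B_i^{(2)}} .
$$
The weight $\widehat w$ of the chains \eqref{stablechain} is therefore the corresponding term of \eqref{blowup}.

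Now take a chain in $\mathcal C_i^j$. Write the number of circles of its $a$-th superpartition as $k_a+j$, and let $(\lambda^a,\mu^a)$ be the pair given by \eqref{bij}. This identifies $\mathcal C_i^j$ with the set of data $(k_a,\lambda^a,\mu^a)_a$ such that $\sum_a k_a=k_i$ and $\ell(\lambda^a)\leq k_a+j$. By \eqref{bij} and \eqref{ranks},
$$
\rk B^0=\sum_a\Bigl(\tfrac12k_a(k_a+1)+|\lambda^a|+|\mu^a|\Bigr).
$$
This integer is nonnegative and takes each value finitely many times, which proves the first assertion.

Suppose that it is at most $n$ and that $j\geq2n+1$. Then $k_a\geq-n-1$, so that $k_a+j\geq n\geq\ell(\lambda^a)+\mu^a_1$. In particular the condition on $\ell(\lambda^a)$ holds automatically. Whenever $h\geq\ell(\lambda)+\mu_1$, the diagram of $(\lambda+\delta_h)\cup\mu$ is obtained from that of $\delta_h$ by adding $\lambda_x$ cells to row $x$ and $\mu'_y$ cells to column $y$, for all $x$ and $y$. Hence
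$$
B_{(\lambda+\delta_h)\cup\mu}(q,t)=\Delta_{h-1}+q^{h-1}B_\lambda(q,t/q)+t^{h-1}B_\mu(q/t,t).
$$
Taking $h=k_a+j$ and $h=k_a+j+1$, we see that our chain agrees with \eqref{stablechain} in the positions $j-1$ and $j$. The two chains are thus equal, and the lemma follows.
\end{proof}

The next lemma compares the two lines of \eqref{two}. It is a classical property of Loewner determinants, of the same kind as the duality transformations of \cite{KN}. For formal integer combinations $U=\sum n_x\,x$ and $V=\sum n'_y\,y$ of elements of a field, with disjoint supports, and for a polynomial $P$, we write
$$
(U|V)=\prod_{x,y}(x-y)^{n_xn'_y},\qquad P(U)=\prod_xP(x)^{n_x}.
$$

\begin{lemma}\label{lemflip}
Let $A$ and $R$ be disjoint finite subsets of a field, with $|A|-|R|=r\geq0$. Let $P$ be a nonzero polynomial of degree at most $2n-r$ with no root in $A\cup R$. Then
\begin{equation}\label{flip}
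\sum_{U\subseteq A,\ |U|=n}\frac{(U|V)}{P(U)}=\sum_{V\subseteq R,\ |V|=n-r}\frac{(U|V)}{P(U)},
\end{equation}
where in both sums $U$ and $V$ are related by $U-V=A-R$.
\end{lemma}

\begin{proof}
Both sides are rational and homogeneous of degree $-n$ in the coefficients of $P$. We may therefore assume that $P$ is monic of degree $2n-r$, with generic roots.

Suppose first that $r=0$, and call the roots $y_1,\dots,y_n,y_1',\dots,y_n'$. Let $f$ be a rational function with simple poles, regular at infinity and at these roots. Then
$$
\frac{f(y)-f(y')}{y-y'}=-\sum_a\frac{\Res_af}{(a-y)(a-y')},
$$
where $a$ runs over the poles. The Cauchy--Binet formula and Cauchy's determinant give
$$
\det\left(\frac{f(y_i)-f(y'_j)}{y_i-y'_j}\right)_{i,j=1}^n=c\,\Sigma(f),\qquad
\Sigma(f)=\sum_U\frac{\prod_{a\in U}\Res_af\prod_{a\neq a'\in U}(a-a')}{P(U)} .
$$
Here $U$ runs over the sets of $n$ poles, and $c\neq0$ depends only on the roots of $P$.

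Take $f(x)=\prod_{b\in R}(x-b)/\prod_{a\in A}(x-a)$. Replacing $f$ by $1/f$ multiplies the entry $(i,j)$ of the matrix by $-1/(f(y_i)f(y_j'))$. As $\prod_if(y_i)f(y_i')=P(R)/P(A)$, we obtain
\begin{equation}\label{loewner}
\Sigma(f)=(-1)^n\frac{P(R)}{P(A)}\,\Sigma(1/f).
\end{equation}
On the other hand, $P(U)=P(V)P(A)/P(R)$ and
$$
(U|V)=\begin{cases}
\prod_{a\in U}\Res_af\ \prod_{a\neq a'\in U}(a-a')&\text{if }U\subseteq A,\\[2pt]
(-1)^n\prod_{b\in V}\Res_b(1/f)\ \prod_{b\neq b'\in V}(b-b')&\text{if }V\subseteq R.
\end{cases}
$$
Thus \eqref{loewner} is \eqref{flip}.

Now let $r>0$. Adjoin to $R$ a set $G=\{c_1,\dots,c_r\}$ of generic points, multiply $P$ by $\prod_i(x-c_i')$ with generic $c_i'$, and apply the case $r=0$. Then let $c_i'\to c_i$. On the left, the new factor $(U|G)$ of the numerator cancels the new factor of the denominator. On the right, a term with $c_i\notin V$ tends to zero, since $c_i$ then has coefficient $-1$ in $U$. In the remaining terms $V$ contains $G$, and the same cancellation takes place. This gives \eqref{flip}.
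\end{proof}

\begin{proof}[Proof of Proposition~\ref{propsuper}]
By Lemma~\ref{lemstable}, it suffices to show that $\widehat Z^{(j+1,\dots,j+1)}=\widehat Z^{(j,\dots,j)}$ for every $j\geq0$. As there is no oriented cycle, we can order $I$ so that every arrow between gauge vertices goes forward. We lower the entries of $\mathbf j$ from $j+1$ to $j$ one at a time, in this order, and we check that $\widehat Z^{\mathbf j}$ does not change.

Consider the step at the vertex $i$. Fix the chains at all the other vertices, and fix $\pmb\nu$ in \eqref{two}. Write $U=U_i^j$, $V=V_i^j$, $A=A_{\pmb\nu}$, $R=R_{\pmb\nu}$ and $n=k_i+(j+1)r_i$, and let
\begin{equation}\label{YY}
Y=\sum_{e:i\to l}m_e^{-1}U_l^j,\qquad Y'=\sum_{e:l\to i}m_eV_l^j .
\end{equation}
These two characters are effective. Indeed, a gauge vertex $l$ in the first sum has not yet been lowered, so $U_l^j$ is a set by the first line of \eqref{two}. A gauge vertex $l$ in the second sum has already been lowered, so $V_l^j$ is a set by the second line. For frozen vertices, effectivity follows from the bounds on the $k_{l,a}$ in an admissible sector. By \eqref{ranks}, the ranks of $Y$ and $Y'$ are
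$$
s=\sum_{e:i\to l}\bigl(k_l+(j+1)r_l\bigr),\qquad s'=\sum_{e:l\to i}(k_l+jr_l).
$$
Every monomial of $Y+Y'$ involves some $m_e$, so none of them lies in $A\cup R$.

We write $\propto$ for an equality up to a factor that is the same for all the pairs $(U,V)$ in both lines of \eqref{two}. The power of $z_i$ in $\widehat w$ is such a factor, by \eqref{ranks}. We have $\det U_i^h\propto\det U$ for every $h$. Since $B_i^0=B_{\pmb\nu}-U_i^0-\cdots-U_i^{j-1}$, it follows that $\det B_i^0\propto(\det U)^{-j}$. With $c=d_i-j\kappa_i$, equations \eqref{Nhat} and \eqref{what} then give
\begin{equation}\label{local}
\widehat w\ \propto\ (\det U)^c\,\frac{E[VU^*]}{E[VY^*]\,E[Y'U^*]} .
\end{equation}
Moreover,
$$
E[VU^*]=\frac{(U|V)}{(\det U)^{n-r_i}},\qquad E[Y'U^*]=\frac{(U|Y')}{(\det U)^{s'}},\qquad E[VY^*]\propto E[UY^*]\propto(U|Y).
$$
Hence $\widehat w\propto(U|V)/P(U)$, where
$$
P(x)=x^{\,n-r_i-s'-c}\prod_{y\in Y+Y'}(x-y).
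$$
Combining \eqref{adm} with $j$ times \eqref{convex} gives
\begin{equation}\label{window}
s-n\ \leq\ c\ \leq\ n-r_i-s' .
\end{equation}
The second inequality says that $P$ is a polynomial, and the first one says that its degree $n-r_i+s-c$ is at most $2n-r_i$. By Lemma~\ref{lemflip}, the sums of $\widehat w$ over the two lines of \eqref{two} are equal. This completes the step at $i$, and the proof.
\end{proof}

\section{Properties of the blowup sums}\label{SecProp}

We now draw the consequences of Proposition~\ref{propsuper}.

\subsection{Vanishing equations}
The sum in \eqref{super} is empty when a number of circles is negative.

\begin{corollary}\label{corvan}
If a sector is admissible and $k_i<0$ for some $i\in I$, then $\widehat Z_{\mathfrak s}=0$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{main}(1)]
We have $k_0=0$ and $k_{L+1}+r_{L+1}=0$. From $|\rho|+|\sigma|=g-1$ we get
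$$
k_L=-1-\rho_{L+1}-\sigma_{L+1}<0 .
$$
Hence $k_i+r_i-k_{i-1}=\rho_i+\sigma_i+1$ for all $1\leq i\leq L+1$. It follows that, for $i\in I$,
\begin{align*}
k_i-k_{i-1}-d_i&=\rho_i-\rho_{i+1}\geq0,\\
d_i+(k_i+r_i)-(k_{i+1}+r_{i+1})&=\sigma_i-\sigma_{i+1}\geq0 .
\end{align*}
The sector is thus admissible, and Corollary~\ref{corvan} applies. The pairs $\rho=(g-1-b)$, $\sigma=(b)$ with $0\leq b\leq g-1$ give the same $k_i$'s and $g$ different values of $d_1$. Their sectors are therefore pairwise inequivalent.
\end{proof}

For instance, local $\mathbb P^1\times\mathbb P^1$ has widths $(0,2,0)$, and the theorem gives the known sector $k_1=d_1=-1$. The constant term of that equation is $(u_2-u_1)^{-1}+(u_1-u_2)^{-1}=0$. The triangle of $\mathbb C^3/(\mathbb Z_4\times\mathbb Z_4)$ has widths $(4,3,2,1,0)$ and $g=3$, and the theorem gives five inequivalent sectors.

\subsection{Unity equations}
A superpartition without circles is an ordinary partition. This leads to the second kind of equation.

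\begin{corollary}\label{corunity}
Consider an admissible sector in which $k_i=0$ for all $i\in I$, $k_{i,a}=0$ at frozen sources, and $k_{i,a}\in\{0,-1\}$ at frozen sinks. Then
$$
\widehat Z_{\mathfrak s}=\prod_{i\in I}(\det W_i)^{d_i}\,Z(u,z;q,t).
$$
\end{corollary}

\begin{proof}
In \eqref{super} we have $V_i=0$ at the gauge vertices and at the frozen sources, and $B_i=0$ at all the frozen vertices. Furthermore $\det U_i=\det W_i$ for $i\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
The bounds on the $d_i$'s are exactly the conditions \eqref{adm}, so Corollary~\ref{corunity} applies.
\end{proof}

\subsection{The perturbative factor}\label{SecPert}
In \cite{GG,HSW} the equations are written for a full partition function, and the coefficients $C_{\mathbf k}$ do not appear. The passage between the two forms is the same as for one vertex \cite{GNY,GG}, and we recall it briefly.

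Put $q=e^{\epsilon_1}$ and $t=e^{\epsilon_2}$. For a monomial $\chi=e^x$, expand $\chi/M$ into components that are homogeneous in $(x,\epsilon_1,\epsilon_2)$, and define $\rk$ and $\log\det$ to be the components of degrees $0$ and $1$. On characters, this agrees with the earlier definitions. Choose a chamber in which each ratio $u_{i,a}/u_{i,b}$ $(a\neq b)$ and $m_eu_{i,a}/u_{l,b}$ is either small or large. For such a ratio $\chi$ and for $V=\chi/M^*$, let
$$
E[V]=\begin{cases}\exp\bigl(-\sum_{n\geq1}p_n[V]/n\bigr)&\text{if $\chi$ is small},\\[2pt]
e^{\pi\sqrt{-1}\,\rk V}\det V\,\exp\bigl(-\sum_{n\geq1}p_n[V^*]/n\bigr)&\text{if $\chi$ is large},\end{cases}
$$
where the plethysm $p_n$ raises every variable to the $n$-th power. Both formulas are identities when $V$ is a character.

Let $Z^{\rm pert}$ be obtained from \eqref{weight} by replacing $B_i$ with $-W_i/M$ and $N_{il}$ with $-W_iW_l^*/M^*$, omitting the constant term of $W_iW_i^*$. It is the exponential of a cubic polynomial over $\epsilon_1\epsilon_2$, multiplied by a power series in the small ratios. The full partition function is $\mathcal Z=Z^{\rm pert}Z$. The remaining factors of the vertex formula involve only $q$, $t$ and frozen variables, so they take the same value for all the fluxes in a sector.

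By \eqref{Delta}, the product of the two shifted factors $Z^{\rm pert}$ equals $c\,C_{\mathbf k}Z^{\rm pert}$, where $c=1$ if $d=0$. In general, $c$ comes from the components of negative degree of $W_i^{(1)}/M_1$ and $W_i^{(2)}/M_2$. It therefore depends only on $q$, $t$, the $\det W_i$ and the sector. Hence
$$
\sum_{\mathbf k\in\mathfrak s}\mathcal Z(uq^{\mathbf k},zq^{d};q,t/q)\,\mathcal Z(ut^{\mathbf k},zt^{d};q/t,t)=c\,Z^{\rm pert}\,\widehat Z_{\mathfrak s}.
$$
By Theorem~\ref{main}, the right-hand side is $0$ in case (1). In case (2) it is $\mathcal Z$ multiplied by a function of $q$, $t$ and the mass parameters $\det W_i$. The signs and half-integer shifts in \cite{HSW} come from the normalization of the K\"ahler parameters, and are absorbed here in $u$, $m$, $z$ and $Z^{\rm pert}$.

\subsection{Elliptic equations}
Blowup equations with theta function coefficients were conjectured in \cite{GHKSW} for six-dimensional theories. Our proof also gives equations of this type. For $0<|p|<1$, let
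$$
\theta(x)=\prod_{n\geq0}(1-p^nx)(1-p^{n+1}/x),\qquad E_p[V]=\prod_\chi\theta(\chi)^{n_\chi}.
$$
Recall that $\theta(px)=\theta(1/x)=-\theta(x)/x$. We give the parameters nonzero complex values such that, for all $i\in I$,
\begin{equation}\label{anomaly}
\det\Bigl(\sum_{e:i\to l}m_e^{-1}W_l+qt\sum_{e:l\to i}m_eW_l-(1+qt)W_i\Bigr)=1 .
\end{equation}
We assume that no nontrivial monomial of the form $q^xt^yu_{i,a}/u_{i,b}$, or $q^xt^ym_eu_{i,a}/u_{l,b}$ with $e:i\to l$, takes a value in $p^{\mathbb Z}$.

For a family of chains in a given sector, put $v_i=\det U_i^0$ for $i\in I$, and let
$$
G_i^j=\sum_{e:i\to l}m_e^{-1}U_l^j+\sum_{e:l\to i}m_eV_l^j-U_i^j-V_i^j .
$$
Since $\det V_l^0=\det U_l^0/\det W_l$, the determinant of $G_i^0$ is a fixed monomial $\gamma_i(v)$ in the $v_l$'s and the parameters.

\begin{proposition}\label{propell}
Suppose that the sector is admissible and that all the inequalities in \eqref{convex} and \eqref{adm} are equalities. Let $\Theta(v)$ be a holomorphic function on $(\mathbb C^\times)^I$ that is multiplied by $p^{-1}\gamma_i(v)$ when $v_i$ is replaced by $pv_i$. Then Proposition~\ref{propsuper} remains true if $E$ is replaced by $E_p$ and every term on both sides is multiplied by $\Theta(v)$.
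\end{proposition}

For the proof we need an elliptic form of Lemma~\ref{lemflip}.

\begin{lemma}\label{lemell}
Let $A,R\subset\mathbb C^\times$ be finite sets with $|A|-|R|=r\geq0$, let $D=A-R$, and let $Y$ be a multiset of $2n-r$ points. Suppose that, modulo $p^{\mathbb Z}$, the points of $A$ and $R$ are distinct from each other and from those of $Y$. Let $\Theta$ be holomorphic on $\mathbb C^\times$ and such that $\Theta(pv)=p^{-1}\det(D+Y)v^{-2}\Theta(v)$. Then \eqref{flip} holds with the summand
$$
\Theta(\det U)\,(\det U)^{-n}\,E_p[(V-Y)U^*].
$$
\end{lemma}

\begin{proof}
Suppose first that $r=0$, and split $Y$ into two halves $Y_1$ and $Y_2$. Up to a constant, the summand is $\Theta(\det U)E_p[VU^*]/E_p[UY_1^*+Y_2U^*]$. The space of possible functions $\Theta$ has dimension two, and it is spanned by the products
$$
\theta(\xi v/\det Y_1)\,\theta(\eta\det Y_2/v),\qquad \eta=\xi\det D,
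$$
with $\xi$ generic. We take $\Theta$ of this form. Both sides are then meromorphic in all the points, which we may assume generic.

Let $K_\xi(x)=\theta(\xi x)/(\theta(\xi)\theta(x))$. Let $f(x)=E_p[-D/x]$ and $\tilde f(x)=E_p[xD^*]$, so that $f\tilde f=1/\det D$. For $y\in Y_1$ and $y'\in Y_2$, the functions $f(x)K_\xi(x/y)K_\eta(y'/x)$ and $\tilde f(x)K_\eta(x/y)K_\xi(y'/x)$ are invariant under $x\mapsto px$. The residue theorem on $\mathbb C^\times/p^{\mathbb Z}$ gives
\begin{align*}
\sum_{a\in A}E_p[1-D/a]\,K_\xi(a/y)K_\eta(y'/a)&=f(y)K_\eta(y'/y)-f(y')K_\xi(y'/y),\\
\sum_{b\in R}E_p[1+bD^*]\,K_\eta(b/y)K_\xi(y'/b)&=\tilde f(y')K_\eta(y'/y)-\tilde f(y)K_\xi(y'/y).
\end{align*}
The second right-hand side is the first one multiplied by $\tilde f(y')/f(y)$. If we view the two lines as matrices indexed by $(y,y')$, the second determinant is thus the first one multiplied by $E_p[DY_1^*+Y_2D^*]$.

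We expand both determinants by the Cauchy--Binet formula and Frobenius' identity (see \cite{KN})
$$
\det\bigl(K_\xi(x_i/y_j)\bigr)=\frac{\theta(\xi\prod_ix_i/y_i)}{\theta(\xi)}\,
\frac{\prod_{i<j}x_jy_j^{-1}\theta(x_i/x_j)\theta(y_j/y_i)}{\prod_{i,j}\theta(x_i/y_j)} .
$$
Since $\eta\det V=\xi\det U$, they are equal, up to a common nonzero factor, to
$$
\sum_{U\subseteq A}\frac{\Theta(\det U)E_p[VU^*]}{E_p[UY_1^*+Y_2U^*]}
\qquad\text{and}\qquad
\sum_{V\subseteq R}\frac{\Theta(\det U)E_p[VU^*]}{E_p[VY_1^*+Y_2V^*]}.
$$
As $U=V+D$, this proves the case $r=0$.

For $r>0$, adjoin generic points $c_1,\dots,c_r$ to $R$ and $c_1',\dots,c_r'$ to $Y$, and let $c_i'\to c_i$. As in the proof of Lemma~\ref{lemflip}, the terms on the right with $c_i\notin V$ tend to zero. In the other terms, $V-Y$ and $D+Y$ return to their original values.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propell}]
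Lemma~\ref{lemstable} uses only the multiplicativity of $E$, so we need only redo the step at the vertex $i$. Both inequalities in \eqref{window} are now equalities. Hence $\rk(Y+Y')=2n-r_i$, and \eqref{local} becomes
$$
\widehat w\ \propto\ (\det U)^{-n}E_p[(V-Y-Y')U^*].
$$
Also $\rk G_i^j=0$ for every $j$. By \eqref{UV}, the ratio $\det G_i^j/\det G_i^{j-1}=\det(G_i^j-qtG_i^{j-1})$ is the left-hand side of \eqref{anomaly}. Therefore
$$
\gamma_i(v)=\det G_i^j=\det(A-R+Y+Y')\,(\det U)^{-2}.
$$
Since $v_i\propto\det U$, the function $\Theta$, viewed as a function of $\det U$, satisfies the hypothesis of Lemma~\ref{lemell} for the multiset $Y+Y'$. That lemma completes the step.
\end{proof}

In particular, take the quiver $0\to\cdots\to L+1$ with all ranks equal, and let the $\kappa_i$, the $k_i$, the $d_i$ and the frozen fluxes be zero. The functions $\Theta$ are then the theta functions of the root lattice $A_L$. Write $Z=\sum_{\mathbf n}Z_{\mathbf n}(u;q,t)z^{\mathbf n}$ and $v_{\mathbf k}=(\det(S_i^1-S_i^0))_{i\in I}$. The proof of Corollary~\ref{corunity} gives the following.

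\begin{corollary}
For this quiver, with $E_p$ in place of $E$, we have
\begin{multline*}
\sum_{\mathbf k,\mathbf n,\mathbf n'}\Theta\bigl(v_{\mathbf k}q^{\mathbf n}t^{\mathbf n'}\bigr)\,C_{\mathbf k}\,z^{\mathbf n+\mathbf n'}\,
Z_{\mathbf n}(uq^{\mathbf k};q,t/q)\,Z_{\mathbf n'}(ut^{\mathbf k};q/t,t)\\
=\Theta(\det W_1,\dots,\det W_L)\,Z(u,z;q,t).
\end{multline*}
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AK} H.~Awata and H.~Kanno, \emph{Refined BPS state counting from Nekrasov's formula and Macdonald functions}, Internat. J. Modern Phys. A \textbf{24} (2009).

\bibitem{BMPTY} L.~Bao, V.~Mitev, E.~Pomoni, M.~Taki and F.~Yagi, \emph{Non-Lagrangian theories from brane junctions}, J. High Energy Phys. (2014).

\bibitem{BLM} O.~Blondeau-Fournier, L.~Lapointe and P.~Mathieu, \emph{Double Macdonald polynomials as the stable limit of Macdonald superpolynomials}, J. Algebraic Combin. \textbf{41} (2015); arXiv:1211.3186.

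\bibitem{GL} C.~Gonz\'alez and L.~Lapointe, \emph{Multi-Macdonald polynomials}, arXiv preprint (2019).

\bibitem{GNY} L.~G\"ottsche, H.~Nakajima and K.~Yoshioka, \emph{$K$-theoretic Donaldson invariants via instanton counting}, Pure Appl. Math. Q. \textbf{5} (2009).

\bibitem{GG} A.~Grassi and J.~Gu, \emph{BPS relations from spectral problems and blowup equations}, Lett. Math. Phys. \textbf{109} (2019).

\bibitem{GHKSW} J.~Gu, B.~Haghighat, A.~Klemm, K.~Sun and X.~Wang, \emph{Elliptic blowup equations for 6d SCFTs}, Parts III and IV, J. High Energy Phys. (2020) and (2021).

\bibitem{HSW} M.-x.~Huang, K.~Sun and X.~Wang, \emph{Blowup equations for refined topological strings}, J. High Energy Phys. (2018).

\bibitem{IKV} A.~Iqbal, C.~Koz\c{c}az and C.~Vafa, \emph{The refined topological vertex}, J. High Energy Phys. (2009).

\bibitem{KN} Y.~Kajihara and M.~Noumi, \emph{Multiple elliptic hypergeometric series. An approach from the Cauchy determinant}, Indag. Math. \textbf{14} (2003).

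\bibitem{KOS} H.~Kanno, R.~Ohkawa and J.~Shiraishi, \emph{Super Macdonald polynomials and BPS state counting on the blow-up}, arXiv:2506.01415.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{NY1} H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory}, Invent. Math. \textbf{162} (2005).

\bibitem{NY2} H.~Nakajima and K.~Yoshioka, \emph{Instanton counting on blowup. II. $K$-theoretic partition function}, Transform. Groups \textbf{10} (2005).

\bibitem{NY3} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blow-up. II. Wall-crossing and Betti numbers formula}, J. Algebraic Geom. \textbf{20} (2011).

\bibitem{NY4} H.~Nakajima and K.~Yoshioka, \emph{Perverse coherent sheaves on blowup. III. Blow-up formula via wall-crossing}, Kyoto J. Math. \textbf{51} (2011).

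\bibitem{SWH} K.~Sun, X.~Wang and M.-x.~Huang, \emph{Exact quantization conditions, toric Calabi--Yau and non-perturbative topological string}, J. High Energy Phys. (2017).

\bibitem{Taki} M.~Taki, \emph{Refined topological vertex and instanton counting}, J. High Energy Phys. (2008).

\end{thebibliography}

\end{document}
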